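\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\Pent}{\mathcal P}
\newcommand{\Rin}{\underline{\mathcal R}}
\newcommand{\Rmid}{\mathcal R}
\newcommand{\Rout}{\overline{\mathcal R}}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{A Short Proof of the Capacity Theorems for the
Finite-State Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Finite-State Multiple Access Channel (FS-MAC) with time-invariant
deterministic feedback is revisited. Permuter, Weissman and Chen bounded
its capacity region from inside and outside, and proved that the bounds
meet for input-independent stationary ergodic states and for
indecomposable channels without feedback. We give an elementary,
self-contained proof of all these bounds and of both capacity theorems.
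The decoder multiplies block likelihood ratios, each averaged over the
unknown state, and is analyzed with the inequalities of Markov and
Chebyshev. Neither error exponents nor super- or sub-additivity of
regions are needed.
\end{abstract}

\section{Introduction}
The capacity region of the memoryless Multiple Access Channel (MAC) goes
back to Ahlswede \cite{Ahlswede}. For the MAC with feedback, Cover and
Leung \cite{CoverLeung} found an achievable region, and Kramer
\cite{Kramer} used code-trees to obtain a multi-letter capacity formula.
Han \cite{Han} treated MACs with arbitrary memory and no feedback.

In \cite{PWC08}, Permuter, Weissman and Chen gave inner and outer bounds
for the FS-MAC and showed that they determine the capacity region of two
families of channels; see \cite{PW07,PWC09} for the long versions. Their
achievability proof carries Gallager's error-exponent analysis of
maximum-likelihood decoding \cite{Gallager} over to code-trees and to
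three types of error, following the single-user case in \cite{PWG}. The
limits of their bounds are obtained from convergence theorems for super-
and sub-additive sequences of regions. For a single user, Kim
\cite[Sec.~5]{Kim} sketched a shorter achievability argument. It reduces
the problem to a finite-state channel without feedback, and so still
rests on the coding theorem for such channels.

In this work we prove Theorems 1--5 of \cite{PWC08}, under the same
numbers, without invoking any coding theorem. There are three
simplifications.
\begin{enumerate}
\item We average the \emph{likelihood ratio of each block} over the state
in which the block starts. The average has mean at most one for a wrong
message, and it loses at most $\log|\mathcal S|$ bits for the true one.
These two facts give the inner bound, with exactly the penalty found in
\cite{PWC08}.
\item Each sequence of regions is squeezed against the operational
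capacity region, so its convergence needs no separate proof.
\item The initial state is removed by a random delay in the first family
and by a coupling in the second. The delay also covers many channels
whose state depends on the inputs.
\end{enumerate}

The ingredients have well-known origins. The relation between code-trees
and directed information is from \cite{Kramer,TM}. The ensemble of
concatenated trees is that of \cite{PWC08}, which builds on Lapidoth and
Telatar \cite{LT}. Thresholding a likelihood ratio is Shannon's idea
\cite{Shannon}; see \cite{LF} for its treatment by Markov's inequality and
\cite{Mismatch} for general product metrics. Gallager's decoder also
averages over the initial state, but does so once, in the likelihood of
the whole codeword. Conditioning on the past one block at a time is a
standard martingale device, which Chen and Sakai \cite[Lemma~3]{CS} apply
to hard decisions on a finite-state channel. Our converses are the usual
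applications of Fano's inequality, and the coupling is a variant of the
comparison of initial states in \cite[Sec.~4.6]{Gallager}.

Section~\ref{s:model} sets up the model and Section~\ref{s:prelim} the
notation. Sections~\ref{s:fb} and~\ref{s:nofb} prove the results with and
without feedback, and Section~\ref{s:app} gives an application.

\section{Channel Model}\label{s:model}
All alphabets are finite and logarithms are binary. Given the messages and
the past, the output and state at time $i$ are drawn from
$P(y_i,s_i|x_{1i},x_{2i},s_{i-1})$. We write
\[
\sigma=\log|\mathcal S|,\qquad \lambda=\log|\mathcal Y|.
\]
In a code of length $N$ and rates $R=(R_1,R_2)$, sender $l$ has a uniform
message $m_l$ with $\lceil 2^{NR_l}\rceil$ values. The two messages and
the initial state $S_0$ are independent. The input $x_{li}$ is a function
of $m_l$ and $z_l^{i-1}$, where $z_{lj}=f_l(y_j)$ for a fixed function
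$f_l$. There is no feedback when $f_1,f_2$ are constant. The decoder
estimates both messages from $Y^N$.

Let $\C_\mu$ be the closure of the set of rate pairs for which there are
codes of every length whose average error probability tends to zero when
$S_0\sim\mu$. Define $\C$ in the same way, but require one sequence of
codes to work from every initial state. Then
\[
\C\subseteq\C_\mu\quad\text{for every }\mu .
\]
The region $\C$ is convex by time sharing: when two codes carrying
independent messages are used in succession, the second starts from a
state that is independent of its messages, so the error probability is at
most the sum of the two worst-case error probabilities.

\section{Preliminaries}\label{s:prelim}
Throughout, $A$ ranges over $\{1\},\{2\},\{1,2\}$, and
$B=\{1,2\}\setminus A$. We put $R_A=\sum_{l\in A}R_l$,
$X_A^i=(X_l^i)_{l\in A}$ and $X^i=(X_1^i,X_2^i)$, and similarly for other
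variables. Expanding $I(F;G,S|D)$ in two ways gives, for any state
variable $S$,
\begin{equation}\label{e:reveal}
|I(F;G|D)-I(F;G|D,S)|\le H(S)\le\sigma .
\end{equation}

\subsection{Code-trees and directed information}
We use the notation of Massey \cite{Massey} and Kramer \cite{Kramer}:
\begin{align*}
Q(x_l^n\|z_l^{n-1},w)&=\prod_{i=1}^n Q(x_{li}|x_l^{i-1},z_l^{i-1},w),\\
I(X_A^n\to Y^n\|X_B^n,W)&=\sum_{i=1}^n I(X_A^i;Y_i|Y^{i-1},X_B^i,W).
\end{align*}
A \emph{code-tree} $t_l$ of depth $n$ labels each node $z_l^{i-1}$,
$1\le i\le n$, with the symbol to be sent after that feedback. A
\emph{strategy} is a law $Q(w)Q(t_1|w)Q(t_2|w)$ for a finite-valued
variable $W$ and a pair of trees $T=(T_1,T_2)$. When the trees are used on
the channel with $S_0\sim\mu$ independent of $(W,T)$, let
\[
J_A(\mu)=I(T_A;Y^n|T_B,W)\in[0,n\lambda].
\]
We write $s$ in place of $\mu$ for the point mass at $s$.

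\begin{lemma}\label{l:trees}
Strategies and input distributions of the form
$Q(w)\prod_l Q(x_l^n\|z_l^{n-1},w)$ generate the same laws of
$(W,X^n,Y^n)$, through a correspondence that does not depend on $\mu$.
Moreover,
\[
J_A(\mu)=I(X_A^n\to Y^n\|X_B^n,W).
\]
\end{lemma}
\begin{IEEEproof}
Given an input distribution and $W=w$, grow the two trees independently.
Draw the label of node $z_l^{i-1}$ from
$Q(\cdot|x_l^{i-1},z_l^{i-1},w)$, where $x_l^{i-1}$ are the labels of its
ancestors. The path $z_l^{n-1}$ then carries the labels $x_l^n$ with
probability $Q(x_l^n\|z_l^{n-1},w)$. Conversely, for any random tree this
probability factors causally, because the first $i$ labels on a path
depend only on $z_l^{i-1}$.

If $x^i$ denotes the labels that $t$ carries along $y^{i-1}$, then
\begin{equation}\label{e:law}
p_\mu(y^i|t)=\!\sum_{s_0,\dots,s_i}\!\mu(s_0)\prod_{j=1}^i
P(y_j,s_j|x_{1j},x_{2j},s_{j-1}).
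\end{equation}
This depends on $t$ only through $x^i$, which proves the first claim. It
follows that
\[
p_\mu(y^i|t_B,w)=\sum_{t_A}Q(t_A|w)\,p_\mu(y^i|t)
\]
depends on $t_B$ only through $x_B^i$. As $X_B^i$ is a function of
$(T_B,Y^{i-1})$, we get
\[
H(Y_i|Y^{i-1},T_B,W)=H(Y_i|Y^{i-1},X_B^i,W).
\]
The same holds with $T,X^i$ in place of $T_B,X_B^i$. Subtract the two
identities and sum over $i$.
\end{IEEEproof}

\subsection{Convergence of 2D regions}
Let $d$ be the distance in the maximum norm. For nonempty sets
$\mathcal A_n\subseteq\mathbb R^2$, define the closed sets
\begin{align*}
\liminf\mathcal A_n&=\{R:\ d(R,\mathcal A_n)\to0\},\\
\limsup\mathcal A_n&=\{R:\ \liminf d(R,\mathcal A_n)=0\}.
\end{align*}
When they agree, their common value is $\lim\mathcal A_n$. For a triple
$b=(b_A)$, let
\[
\Pent(b)=\{R\in\mathbb R_+^2:\ R_A\le\max(b_A,0)\text{ for all }A\}.
\]
For $R\in\mathbb R_+^2$ and $\eta\ge0$, replacing each $R_l$ by
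$\max(R_l-\eta,0)$ shows that
\begin{equation}\label{e:shrink}
R_A\le b_A+\eta\ \text{ for all }A\ \Longrightarrow\ d(R,\Pent(b))\le\eta .
\end{equation}

\section{FS-MAC with Time-Invariant Feedback}\label{s:fb}
\subsection{Inner bound}
Taking the union over all strategies of depth $n$, let
\[
\Rin_n=\bigcup\Pent\Big(\frac{\min_sJ_A(s)-\sigma}{n}\Big).
\]
By Lemma~\ref{l:trees}, this is the inner region of \cite{PWC08}.

\begin{theorem}[Inner bound]\label{t:inner}
For every FS-MAC with time-invariant feedback and every $n\ge1$, we have
$\Rin_n\subseteq\C$.
\end{theorem}
\begin{IEEEproof}
Fix a strategy and a point $R\ne0$ of its region. Call $A$ \emph{active}
if $R_A>0$. Since $\C$ is closed, we may scale $R$ down slightly and
assume that, for some $\delta>0$ and all active $A$,
\begin{equation}\label{e:slack}
nR_A+2\delta\le\min_sJ_A(s)-\sigma .
\end{equation}

\emph{The score.} For $y\in\mathcal Y^n$ define
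\[
q_A(w,t,y)=\frac1{|\mathcal S|}\sum_{s\in\mathcal S}
\frac{p_s(y|t)}{p_s(y|t_B,w)},
\]
omitting terms with a zero denominator. Each denominator is the average of
its numerator over $t_A$, so
\begin{equation}\label{e:wrong}
\sum_{t_A}Q(t_A|w)\,q_A(w,t,y)\le1 .
\end{equation}
If the strategy is run from state $s$, the term indexed by $s$ is almost
surely positive. Keeping that term alone gives
\begin{equation}\label{e:true}
\E_s\log q_A(W,T,Y^n)\ge J_A(s)-\sigma .
\end{equation}

\emph{The code.} For length $N$, put $K=\lfloor N/n\rfloor$. Draw
$W_1,\dots,W_K$ independently from $Q(w)$. Given these, draw independent
trees $T_l^{(k)}(m_l)\sim Q(t_l|W_k)$ for every sender $l$, message $m_l$
and block $k$. In block $k$, sender $l$ follows $T_l^{(k)}(m_l)$, using
the feedback from that block only. Let $\mathbf Y_k$ be the output of the
block. The last $N-Kn$ channel uses are ignored. A message pair $m'$
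\emph{passes} if, for all active $A$,
\begin{equation}\label{e:test}
\prod_{k=1}^Kq_A\big(W_k,T^{(k)}(m'),\mathbf Y_k\big)\ge2^{K(nR_A+\delta)} .
\end{equation}
The decoder outputs a passing pair if there is one. Fix the initial state
and the transmitted pair $m$, and let $\mathcal F_k$ be the history
$(W_j,T^{(j)}(m),\mathbf Y_j,S_{jn})_{j\le k}$.

\emph{The true pair passes.} Fix an active $A$, and let $L_k$ be the
logarithm of the $k$th factor in (\ref{e:test}) for $m'=m$. The pair
$(W_k,T^{(k)}(m))$ is independent of $\mathcal F_{k-1}$. Given
$\mathcal F_{k-1}$, block $k$ is therefore a run of the strategy from the
state $S_{(k-1)n}$. By (\ref{e:slack}) and (\ref{e:true}),
\[
\E[L_k|\mathcal F_{k-1}]\ge nR_A+2\delta .
\]
The scores take finitely many values, so $|L_k|\le c$ almost surely, for a
constant $c$ depending only on the channel and the strategy. The
differences $L_k-\E[L_k|\mathcal F_{k-1}]$ have mean zero, are
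uncorrelated, and have variance at most $c^2$. By Chebyshev's inequality,
$m$ fails (\ref{e:test}) for this $A$ with probability at most
$c^2/(K\delta^2)$.

\emph{No other pair passes.} Suppose $m'$ differs from $m$ exactly in the
coordinates in $A$. Then $A$ is active, since a sender of rate zero has
only one message. The trees $T_A^{(k)}(m')$ were not transmitted, so given
$\mathcal F_K$ they are still independent with laws $Q(t_A|W_k)$, while
$T_B^{(k)}(m')=T_B^{(k)}(m)$. By (\ref{e:wrong}), the product in
(\ref{e:test}) has mean at most one. There are at most
$2^{NR_A}\le2^{(K+1)nR_A}$ such pairs. By Markov's inequality, the
probability that any of them passes is at most $2^{nR_A-K\delta}$.

The error probability, summed over initial states and averaged over codes,
is thus at most
\[
3|\mathcal S|\Big(\frac{c^2}{K\delta^2}+2^{n(R_1+R_2)-K\delta}\Big),
\]
which tends to zero. For each $N$, some code does at least as well as this
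average.
\end{IEEEproof}

By (\ref{e:shrink}) and Theorem~\ref{t:inner}, for any strategy of depth
$n$, any $R\in\mathbb R_+^2$ and any $\eta\ge0$,
\begin{equation}\label{e:near}
nR_A\le J_A(s)+\eta\ \ \forall A,s\ \Longrightarrow\
d(R,\C)\le\frac{\eta+\sigma}{n}.
\end{equation}

\subsection{Outer bound}
Taking the union over strategies of depth $n$ with constant $W$, let
\[
\Rmid_n(\mu)=\bigcup\Pent\big(J_A(\mu)/n\big).
\]
By Lemma~\ref{l:trees}, this is the region $\Rmid_n$ of \cite{PWC08}, with
the law of the initial state made explicit.

\begin{theorem}[Outer bound]\label{t:outer}
If $R$ is achievable when $S_0\sim\mu$, there are numbers
$\epsilon_n\to0$ and, for every $n$, a strategy of depth $n$ with constant
$W$ such that
\begin{equation}\label{e:fano}
R_A\le J_A(\mu)/n+\epsilon_n\quad\text{for all }A .
\end{equation}
Hence $\C_\mu\subseteq\liminf\Rmid_n(\mu)$. Moreover, $\C=\lim\Rin_n$.
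\end{theorem}
\begin{IEEEproof}
In a code of length $n$ with error probability $e_n$, the messages select
independent trees, and they affect the output only through these trees.
Fano's inequality gives
\[
(1-e_n)nR_A-1\le I(m_A;Y^n|m_B)=J_A(\mu).
\]
This is (\ref{e:fano}) with $\epsilon_n=1/n+e_n(R_1+R_2)$, and
(\ref{e:shrink}) gives $d(R,\Rmid_n(\mu))\le\epsilon_n$. If the error
probability is at most $e_n$ from every initial state, the same strategy
satisfies (\ref{e:fano}) for every $s$, so
$d(R,\Rin_n)\le\epsilon_n+\sigma/n$. Thus $\C\subseteq\liminf\Rin_n$, and
Theorem~\ref{t:inner} gives $\limsup\Rin_n\subseteq\C$.
\end{IEEEproof}

A second form of $\Rin_n$ in \cite{PWC08} uses a convex hull instead of
$W$. Theorems~\ref{t:inner} and~\ref{t:outer} hold for it as well, because
$\C$ is convex and the converse uses only constant $W$.

\subsection{Capacity}
We now know that $\C\subseteq\C_\mu\subseteq\liminf\Rmid_n(\mu)$. A
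capacity theorem, including the existence of the limit, therefore follows
from the single inclusion $\limsup\Rmid_n(\mu)\subseteq\C$.

\begin{theorem}[Capacity with feedback]\label{t:fb}
Suppose that, for some input pair $a$, the state transition matrix
$P_a(s,s')=P(s'|a,s)$ has a unique stationary law $\pi$. Then
\[
\C_\pi=\C=\lim\Rin_n=\lim\Rmid_n(\pi).
\]
In particular, $\C_\pi=\lim\Rmid_n(\pi)$ for every channel
\begin{equation}\label{e:markov}
P(y,s'|x_1,x_2,s)=P(s'|s)P(y|x_1,x_2,s)
\end{equation}
whose state process is stationary and ergodic with marginal $\pi$.
\end{theorem}
\begin{IEEEproof}
For the last claim, discard the states with $\pi(s)=0$, which are never
visited. By ergodicity the remaining chain is irreducible, so its
stationary law is unique. The chain may be periodic.

For the first claim, let $\nu_{g,s}=\frac1g\sum_{w=0}^{g-1}P_a^w(s,\cdot)$.
Since $\|\nu_{g,s}P_a-\nu_{g,s}\|_1\le2/g$, every limit point as
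$g\to\infty$ is stationary and so equals $\pi$. Given $\epsilon>0$, fix
$g$ such that $\|\nu_{g,s}-\pi\|_1\le\epsilon$ for all $s$.

Let $R\in\Rmid_n(\pi)$, with trees $T$ satisfying $nR_A\le J_A(\pi)$. Form
a strategy of depth $n+g$ as follows. Draw $W$ uniformly from
$\{0,\dots,g-1\}$, independently of $T$. Send $a$ for $W$ steps, follow
$T$ for $n$ steps, and send $a$ for the rest. If the channel starts from
$s$, then $S_W$ has law $\nu_{g,s}$ and $(W,S_W)$ is independent of $T$.
Using (\ref{e:reveal}) twice, we find that the new strategy has
\begin{align*}
J'_A(s)&\ge I(T_A;Y_{W+1}^{W+n}|T_B,W,S_W)-\sigma\\
&=\textstyle\sum_u\nu_{g,s}(u)J_A(u)-\sigma\\
&\ge\textstyle\sum_u\pi(u)J_A(u)-\epsilon n\lambda-\sigma\\
&\ge J_A(\pi)-\epsilon n\lambda-2\sigma .
\end{align*}
Also $(n+g)R_A\le J_A(\pi)+g\lambda$, because $R_A\le\lambda$. Applying
(\ref{e:near}) at depth $n+g$ gives
\[
d(R,\C)\le\epsilon\lambda+(g\lambda+3\sigma)/n .
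\]
Letting $n\to\infty$ and then $\epsilon\to0$ yields
$\limsup\Rmid_n(\pi)\subseteq\C$.
\end{IEEEproof}

\section{FS-MAC without Feedback}\label{s:nofb}
Without feedback a tree is just a codeword, and for constant $W$ we have
$J_A(\mu)=I(X_A^n;Y^n|X_B^n)$.

\subsection{Outer bound}
Let the inputs have a product law $Q=Q(x_1^n)Q(x_2^n)$, and now allow the
initial state to depend on them through a kernel $P(s_0|x^n)$. Put
\begin{align*}
U_A&=I(X_A^n\to Y^n\|X_B^n,S_0)+H(S_0),\\
V_A&=I(X_A^n,S_0;Y^n|X_B^n).
\end{align*}
The outer region of \cite{PWC08} is
\[
\Rout_n=\operatorname{conv}\bigcup_Q\Pent\big(\max_PU_A/n\big),
\]
where the maximum over kernels is taken separately for each $A$. This
region is compact, since $U_A$ is continuous on the compact set of pairs
$(Q,P)$.

\begin{lemma}\label{l:UV}
$V_A\le U_A\le I(X_A^n;Y^n|X_B^n)+2\sigma$.
\end{lemma}
\begin{IEEEproof}
Given $(X^i,Y^{i-1},S_0)$, the output $Y_i$ is independent of the later
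inputs. The $i$th term of the directed information therefore equals
\[
H(Y_i|Y^{i-1},X_B^i,S_0)-H(Y_i|Y^{i-1},X^n,S_0).
\]
Replacing $X_B^i$ by $X_B^n$ and summing gives
$U_A\ge I(X_A^n;Y^n|X_B^n,S_0)+H(S_0)\ge V_A$.

The same term is at most $I(X_A^n;X_{Bi},Y_i|X_B^{i-1},Y^{i-1},S_0)$, and
these bounds sum to $I(X_A^n;X_B^n,Y^n|S_0)$. By (\ref{e:reveal}) and the
independence of the inputs, that sum is at most
$I(X_A^n;Y^n|X_B^n)+\sigma$.
\end{IEEEproof}

\begin{theorem}[Outer bound without feedback]\label{t:outer2}
For every FS-MAC without feedback, every $\mu$ and every $n\ge1$, we have
$\C_\mu\subseteq\Rout_n$.
\end{theorem}
\begin{IEEEproof}
Apply (\ref{e:fano}) to an achievable $R$ at length $N=Kn$, and cut the
inputs and outputs into blocks $\mathbf X_k,\mathbf Y_k$ of length $n$.
Since conditioning reduces entropy,
\begin{align*}
&N(R_A-\epsilon_N)\le H(Y^N|X_B^N)-H(Y^N|X^N)\\
&\quad\le\sum_k\big[H(\mathbf Y_k|\mathbf X_{Bk})
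 -H(\mathbf Y_k|\mathbf X_k,S_{(k-1)n})\big]=\sum_kV_A^{(k)},
\end{align*}
where $V^{(k)}$ is the triple $V$ of block $k$. The two inputs of each
block are independent, so $\Pent(V^{(k)}/n)\subseteq\Rout_n$ by
Lemma~\ref{l:UV}.

It remains to average these pentagons, as for the memoryless MAC
\cite[Sec.~15.3]{CT}. The identity
$V_A=I(X_A^n;Y^n|X_B^n)+I(S_0;Y^n|X^n)$ and the independence of the inputs
show that each $b=V^{(k)}/n$ satisfies
\[
0\le b_1,b_2\le b_{12}\le b_1+b_2 .
\]
So does their average $\bar b$. For any such triple, $\Pent(b)$ is the
convex hull of
\[
(0,0),\ (b_1,0),\ (0,b_2),\ (b_1,b_{12}-b_1),\ (b_{12}-b_2,b_2).
\]
These points are linear in $b$ and $\Rout_n$ is convex, so
$\Pent(\bar b)\subseteq\Rout_n$. By (\ref{e:shrink}),
$d(R,\Rout_n)\le\epsilon_N$. Now let $K\to\infty$.
\end{IEEEproof}

\subsection{Capacity}
The channel is \emph{indecomposable} \cite[Sec.~4.6]{Gallager} if, for
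every $\epsilon>0$ and all large $g$,
\begin{equation}\label{e:indec}
\sum_u\big|P(S_g=u|x^g,s)-P(S_g=u|x^g,s')\big|\le\epsilon
\end{equation}
for all input sequences $x^g$ and initial states $s,s'$.

\begin{theorem}[Capacity without feedback]\label{t:nofb}
For an indecomposable FS-MAC without feedback and every $\mu$,
\[
\C_\mu=\C=\lim\Rin_n=\lim\Rmid_n(\mu)=\lim\Rout_n .
\]
\end{theorem}
\begin{IEEEproof}
The kernel $P(s_0|x^n)=\mu(s_0)$ gives $J_A(\mu)\le V_A\le U_A$, so
$\Rmid_n(\mu)\subseteq\Rout_n$. It is therefore enough to prove
$\limsup\Rout_n\subseteq\C$.

Fix $\epsilon$ and $g$ as in (\ref{e:indec}). Take any $n>g$, any $(Q,P)$
and any state $s$. Feed the same input $X^n$ to two copies of the channel,
one started from $S_0$ and one from $s$, and call the outputs $Y^n$ and
$\tilde Y^n$. Given $(X^n,S_0)$, the bound (\ref{e:indec}) lets us couple
the first $g$ steps so that the states at time $g$ agree with probability
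at least $1-\epsilon$. When they agree, let the copies evolve identically
from then on. The last $n-g$ outputs then coincide with probability at
least $1-\epsilon$, and Fano's inequality gives
$H(Y^n|\tilde Y^n)\le g\lambda+1+\epsilon n\lambda$. By Lemma~\ref{l:UV},
\begin{align*}
U_A&\le I(X_A^n;\tilde Y^n|X_B^n)+H(Y^n|\tilde Y^n)+2\sigma\\
&\le J_A(s)+g\lambda+1+\epsilon n\lambda+2\sigma .
\end{align*}
This holds for all $P$ and $s$. By (\ref{e:near}), every
$R\in\Pent(\max_PU_A/n)$ satisfies
\[
d(R,\C)\le\epsilon\lambda+(g\lambda+1+3\sigma)/n .
\]
Since $\C$ is convex, the bound extends to all $R\in\Rout_n$. Let
$n\to\infty$ and then $\epsilon\to0$.
\end{IEEEproof}

\section{Application}\label{s:app}
The zero-capacity result of \cite{PWC08} is also a short consequence.

\begin{theorem}[Zero capacity]
For a channel (\ref{e:markov}) with a stationary ergodic state process,
if $\C_\pi=\{0\}$ without feedback, then $\C_\pi=\{0\}$ with feedback.
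\end{theorem}
\begin{IEEEproof}
Use independent uniform input symbols, and let
$b_A=I(X_A^n;Y^n|X_B^n)/n$. Independence of the input blocks and
stationarity give $I(X_A^{Kn};Y^{Kn}|X_B^{Kn})\ge Knb_A$. Hence, without
feedback, $\Pent(b)\subseteq\Rmid_{Kn}(\pi)$ for all $K$, and
Theorem~\ref{t:fb} forces $\Pent(b)=\{0\}$. Since
$b_1,b_2\le b_{12}\le b_1+b_2$, we get $I(X^n;Y^n)=0$. The inputs have
full support, so the right side of (\ref{e:law}), with $\mu=\pi$ and
$i=n$, does not depend on them. Thus $J_A(\pi)=0$ for every strategy with
feedback, and Theorem~\ref{t:outer} applies.
\end{IEEEproof}

\section{Conclusions and Future Directions}
The coding theorem for the FS-MAC comes down to the two properties
(\ref{e:wrong}) and (\ref{e:true}) of a state-averaged likelihood ratio.
With Fano's inequality, they identify $\lim\Rin_n$ as the capacity region
of every FS-MAC whose initial state is unknown. The assumptions on the
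state process serve only to compare different initial states.

The proof does not produce Gallager's error exponent, which the capacity
theorems do not require. It would be interesting to know how much of that
exponent the product decoder (\ref{e:test}) retains.

\end{document}
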